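\documentclass[prd,nofootinbib,amsfonts,notitlepage]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\HH}{{\cal H}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Lorentz invariance without Lorentz fine-tuning: \\
A finite and unitary scalar-fermion model to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A physical momentum cutoff that violates Lorentz invariance usually gives different particles different limiting velocities, and the difference has to be tuned away at each order of perturbation theory. We construct a finite, unitary, nonsupersymmetric scalar-fermion model in continuous spacetime which does not need this tuning. The scalar is regulated at a scale $\Lambda$ by a local kinetic term that is of second order in time derivatives and has hypercubic symmetry in imaginary time. Fermion loops are regulated at a higher scale $M$ by an equal-time form factor. We prove to all orders that, with only the scalar mass adjusted, the effective action at a scale $\mu$ is Lorentz invariant up to terms of relative size $\mu^2/\Lambda^2+\Lambda^2/M^2$, times logarithms.
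\end{abstract}

\maketitle

\section{Introduction}

Several approaches to quantum gravity suggest that Lorentz invariance ({\bf LI}) holds only at low energies~\cite{JLM,Horava}. A Lorentz invariance violation ({\bf LIV}) also has a use in quantum field theory ({\bf QFT}). Higher spatial derivatives can make a theory finite without the ghosts that come with higher time derivatives~\cite{Anselmi,Visser}, so that the cutoff can be part of the physical theory.

The difficulty is that loops transmit a LIV at the cutoff to operators of dimension four, suppressed only by coupling constants~\cite{Collins,Iengo}. Cort\'es and L\'opez-Sarri\'on~\cite{CL} studied this in a finite scalar-fermion model. At one loop they found two conditions on its parameters, one to keep the scalar light and one to give the two particles the same limiting velocity. They observed that the conditions change at every order, and suggested that modified interaction terms might simplify the tuning.

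Several ways around the second condition are known. Supersymmetry forbids the dangerous operators~\cite{GNP}, and an internal symmetry relating all the fields makes them harmless~\cite{JLM}. The renormalization group drives the velocities together~\cite{CN,AD,Zeng}, but only logarithmically unless the coupling is strong~\cite{BPS}. A separation of scales gives a power suppression if the LIV is confined to a gravitationally coupled sector~\cite{PS}. For the Yukawa theory the closest result is that of Belenchia, Gambassi and Liberati~\cite{BGL}, who obtained at one loop a velocity difference of order $\Lambda^2/M^2$ by placing a LI cutoff $\Lambda$ below the scale $M$ of LIV. That lower cutoff stands for unspecified new physics and is not itself a unitary regulator.

On a Euclidean lattice the problem is absent, because hypercubic symmetry forbids noninvariant operators of dimension four (see~\cite{BK} for an all-order proof of the restoration of rotation symmetry). The relevance of this fact to a physical cutoff was proposed in~\cite{GRP} and disputed by Polchinski~\cite{PolC}. He argued that a Lorentzian lattice has no such symmetry, that continuing a lattice propagator to real time conflicts with unitarity, and that supersymmetry was the only known protection.

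In this work we show that hypercubic protection is available in a finite theory with continuous real time and an explicit Hermitian Hamiltonian. For scalar fields the protection is exact. For a Dirac field we show that exact hypercubic symmetry is incompatible with a finite and unitary Yukawa loop, and we overcome this with a form factor at a second scale. The resulting model has a LIV of order one already at its lowest cutoff, and yet the Lorentz fine-tuning of~\cite{CL} is absent at all orders. To our knowledge no finite and unitary scalar-fermion model with this property was known without supersymmetry. Section II defines the model, section III contains the all-order result and its proof, and section IV discusses its scope.

\section{Scalar-fermion model}

The fields are a real scalar $\phi$ and a Dirac fermion $\psi$, with Lagrangian density
\be
{\cal L}=\frac12\,\partial_t\phi\,A\,\partial_t\phi-\frac12\,\phi B\phi+i\bar\psi\gamma^\alpha\partial_\alpha\psi
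-\frac{m_0^2}{2}\phi^2-\frac{\lambda}{4!}\phi^4-y\,\phi\,[\bar\psi\psi]_F .
\label{L}
\ee
The operators $A$, $B$ and the form factor $F$ involve spatial momenta only.

To define $A$ and $B$, let $e_n$ be the elementary symmetric polynomials in four variables. For a Euclidean momentum $p=(p_0,\vec p)$ set
\be
Q(p)=\Lambda^2\sum_{n=1}^4 a_n\,e_n\!\left(\frac{p_0^2}{\Lambda^2},\frac{p_1^2}{\Lambda^2},\frac{p_2^2}{\Lambda^2},\frac{p_3^2}{\Lambda^2}\right)
\equiv A(\vec p)\,p_0^2+B(\vec p),
\label{Q}
\ee
where $a_1=1$ and $a_2,a_3,a_4$ are arbitrary positive numbers. The last form is possible because each $e_n$ is of first degree in each variable. The polynomials $A$ and $B$ satisfy $A\ge1$ and $B\ge\vec p^{\,2}$. The simplest case is $a_n=1$, for which $Q$ and the free massless dispersion relation are
\be
Q(p)=\Lambda^2\Big[\prod_{\alpha=0}^3\Big(1+\frac{p_\alpha^2}{\Lambda^2}\Big)-1\Big],\qquad
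\omega^2=\frac BA=\Lambda^2\Big[1-\prod_{j=1}^3\Big(1+\frac{p_j^2}{\Lambda^2}\Big)^{-1}\Big].
\ee
The dispersion relation is relativistic for $|\vec p|\ll\Lambda$ and violates LI by terms of order one at $|\vec p|\sim\Lambda$.

The Euclidean propagator $1/Q$ has two properties that we will use. It is integrable over four-momentum space, since at large momenta it is comparable to $\prod_\alpha(1+p_\alpha^2/\Lambda^2)^{-1}$, the covariance known in probability theory as that of the Ornstein-Uhlenbeck sheet. It is also invariant under the hypercubic group $\HH\subset SO(4)$ of signed permutations of the four axes with unit determinant. The equality of the tree level velocities in (\ref{L}) follows from requiring the scalar and fermion kinetic terms to be invariant under this same group.

The bilinear in the Yukawa term is, at equal times,
\be
[\bar\psi\psi]_F(\vec x)=\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,e^{i(\vec k_2-\vec k_1)\cdot\vec x}\,F(\vec k_1,\vec k_2)\,\bar\psi(\vec k_1)\psi(\vec k_2).
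\ee
We call $F$ admissible if it is a real, symmetric, smooth function of $\vec k_1/M$ and $\vec k_2/M$, has compact support, is invariant under spatial rotations and reflections, and equals one for $|\vec k_1|,|\vec k_2|\le M/2$. Our model uses
\be
F=f\!\left(\frac{s}{M^2}\right)f\!\left(\frac{\vec P^2}{M^2}\right),\qquad
\vec P=\vec k_1-\vec k_2,\qquad s=\big(|\vec k_1|+|\vec k_2|\big)^2-\vec P^2,
\label{F}
\ee
where $f$ is any real smooth function of compact support with $f=1$ on $[0,1]$. Here $\vec P$ and $\sqrt s$ are the momentum and the invariant mass of the pair created by the vertex. Cutoffs on an invariant mass are familiar from light-front quantization~\cite{LB}. The function (\ref{F}) is admissible: $s$ fails to be smooth only where some $\vec k_i=0$, and near such points $f(s/M^2)=1$.

The Hamiltonian is
\be
H=\int d^3x\left[\frac12\pi A^{-1}\pi+\frac12\phi B\phi-i\bar\psi\gamma^j\partial_j\psi+\frac{m_0^2}{2}\phi^2+\frac{\lambda}{4!}\phi^4+y\,\phi\,[\bar\psi\psi]_F\right].
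\ee
It is Hermitian and the fields obey canonical relations on a space of positive norm. In a finite volume $[\bar\psi\psi]_F$ contains finitely many modes and is a bounded operator. Hence for $\lambda>0$ the Hamiltonian, with the free vacuum energy removed, is bounded below. The propagators have only the usual poles at real frequencies and the vertices do not depend on frequency, so the Wick rotation is the standard one. From now on we work in Euclidean space, with Hermitian Dirac matrices. As in~\cite{CL}, the symmetry $\psi\to i\gamma_5\psi$, $\phi\to-\phi$ excludes a fermion mass term.

Two features of the model have a general explanation. The first is that spatial rotations are broken to the cubic group. Spatial rotations and $\HH$ together generate $SO(4)$, and by the K\"all\'en-Lehmann representation an $SO(4)$ invariant propagator without ghosts cannot decrease faster than $1/p^2$.

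The second is that the fermion is not regulated in the same way as the scalar. Suppose that $S(p)=-i\sum_\alpha\gamma_\alpha s_\alpha(p)$, with real $s_\alpha$, is a nonzero $\HH$ covariant propagator with a spectral representation over states of positive norm. Write its Fourier transform in $p_0$ as $\sum_\alpha\gamma_\alpha u_\alpha(t,\vec p)$. Positivity means that ${\rm sgn}(t)\,(u_0+\sum_j u_j\gamma_j\gamma_0)$ is a positive semidefinite matrix. The matrices $i\gamma_j\gamma_0$ are Hermitian, anticommute and square to one, so $|u_0|^2\ge\sum_j|u_j|^2$. By the Plancherel theorem the numbers $N_\alpha=\int d^4p\,s_\alpha^2$ satisfy
\be
N_0\ge N_1+N_2+N_3 .
\ee
Covariance under $\HH$ makes the four numbers equal. They are not zero, so they are infinite. With a pointlike Yukawa vertex the loop $\int d^4p\,\Tr S^2=-4\sum_\alpha N_\alpha$ then diverges. This is why we break $\HH$ in the fermion sector, at a separate scale $M\ge\Lambda$.

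\section{Fine-tunings}

Let $\chi$ be a smooth function equal to one on $[0,1]$ and to zero on $[4,\infty)$. The propagators of the modes above a scale $\kappa$ are
\be
D_\kappa(p)=\frac{1-\chi(p^2/\kappa^2)}{Q(p)},\qquad S_\kappa(p)=\frac{1-\chi(p^2/\kappa^2)}{i\gamma\cdot p}.
\ee
We count $y$ as first order and $\lambda$ as second order, and treat $m_0^2=\sum_{r\ge2}m_r^2$ as a vertex, with $m_r^2$ of order $r$. Let $L^\kappa_{r;n_s,n_f}$ be the sum of the connected amputated diagrams of order $r$ with these propagators, $n_s$ scalar legs and $n_f$ fermion legs. Vacuum diagrams are excluded. These functions, for external momenta $|p_i|\le2\kappa$, are the vertices of the Wilsonian effective interaction at the scale $\kappa$. We omit their labels when possible and denote by $\|\cdot\|_\kappa$ the supremum over such momenta. For a momentum derivative $\partial^w$ of order $|w|$, the mass dimension of $\partial^wL^\kappa$ is
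\be
\nu=4-n_s-\tfrac32 n_f-|w| .
\ee

In Euclidean space LI is invariance under $SO(4)$. For $R\in SO(4)$ let $RL$ be the function obtained from $L$ by rotating momenta and spinor indices. It is given by the same diagrams with $Q$ and $F$ rotated. As in~\cite{BK}, we measure the violation by
\be
\Delta_RL=L-RL .
\ee

Fix a low scale $\mu\le\Lambda\le M$. We write $X\lesssim Y$ if $X\le C\,[1+\ln(M/\mu)]^b\,Y$, where $C$ and $b$ may depend on the order, the number of derivatives and the dimensionless data, but not on the scales, the momenta or $R$.

The only tuning that we impose is that of the scalar mass,
\be
L^\mu_{r;2,0}(0)=c_r\,\mu^2\qquad(r\ge2),
\label{mass}
\ee
with given numbers $c_r$ of either sign. Since $m_r^2$ enters the left hand side as an additive constant, (\ref{mass}) determines it recursively. Our main result is the following.

\medskip
{\it In the model (\ref{L}), (\ref{Q}), (\ref{F}) every diagram of $L^\mu$ converges absolutely. If (\ref{mass}) holds, then at every order, for every vertex, every derivative and every $R\in SO(4)$,
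\be
\|\partial^wL^\mu\|_\mu\lesssim\mu^\nu,\qquad
\|\partial^w\Delta_RL^\mu\|_\mu\lesssim\mu^\nu\left(\frac{\mu^2}{\Lambda^2}+\frac{\Lambda^2}{M^2}\right).
\label{main}
\ee
Let $v_s^2$ and $v_f$ be the ratios of the spatial to the temporal coefficients in the kinetic terms of $Q+L^\mu_{2,0}$ and $i\gamma\cdot p+L^\mu_{0,2}$ at zero momentum. Then at every order}
\be
|v_s-1|+|v_f-1|\lesssim\frac{\Lambda^2}{M^2}.
\label{vel}
\ee

The proof has four steps. We compute the fermion loop with two legs, list the consequences of the symmetries, integrate out the modes above $\Lambda$, and finally follow the flow from $\Lambda$ to $\mu$.

\subsection{One loop}

For any admissible $F$ the fermion contribution to the scalar self-energy, without infrared cutoff, is
\be
\Pi(q)=-4y^2\int\frac{d^4k_2}{(2\pi)^4}\,F^2\,\frac{k_1\cdot k_2}{k_1^2\,k_2^2},\qquad k_1=k_2+q .
\ee
Put $E_i=|\vec k_i|$ and $E=E_1+E_2$. The frequency integral gives
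\be
\Pi(q)=-2y^2\int\frac{d^3k_2}{(2\pi)^3}\,F^2\left(1+\frac{\vec k_1\cdot\vec k_2}{E_1E_2}\right)\frac{E}{E^2+q_0^2}.
\ee
The bracket equals $s/(2E_1E_2)$, and $E^2+q_0^2=s+q^2$. In terms of $E$ and $\xi=E_1-E_2\in[-|\vec q|,|\vec q|]$ the measure is $d^3k_2=\pi E_1E_2\,dE\,d\xi/|\vec q|$. Therefore
\be
\Pi(q)=-\frac{y^2}{8\pi^2}\int_0^\infty ds\,\frac{s\;\overline{F^2}(s,\vec q^{\,2})}{s+q^2},
\label{Pi}
\ee
where the bar is the average over $\xi$ at fixed $s$. All the LIV is in the dependence of this average on $\vec q^{\,2}$. At small $q$ it is $\zeta y^2\vec q^{\,2}+O(q^4/M^2)$, with
\be
\zeta=-\frac1{8\pi^2}\int_0^\infty ds\,\frac{\partial\overline{F^2}}{\partial\vec q^{\,2}}(s,0).
\label{zeta}
\ee
As a check, take a cutoff on each propagator, $F^2=\theta(E_1/M)\theta(E_2/M)$. The integrand of (\ref{zeta}) is then $\partial_s\theta^2+(\theta\theta''-\theta'^2)/(12M^2)$, with argument $\sqrt s/(2M)$. This gives $2\zeta=[1+2\int_0^\infty x\,\theta'(x)^2dx]/(6\pi^2)$, the unsuppressed violation found in~\cite{Collins}.

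For the form factor (\ref{F}), instead, $\overline{F^2}=f(s/M^2)^2$ when $|\vec q|\le M$. Thus for every profile $f$
\be
\Delta_R\Pi(q)=0\qquad\text{for }|q|\le M .
\label{Pi0}
\ee
The mass condition at this order is
\be
m_2^2=\frac{y^2M^2}{8\pi^2}\int_0^\infty dx\,f(x)^2-\frac\lambda2\int\frac{d^4q}{(2\pi)^4\,Q(q)}+O(\mu^2).
\ee

\subsection{Symmetries}

Vertices with $n_f=0$ and $n_s$ odd vanish by the discrete chiral symmetry. The Euclidean action is also invariant under $\phi(x)\to-\phi(-x)$, $\psi(x)\to\psi(-x)$, $\bar\psi(x)\to-\bar\psi(-x)$. Hence $L(-p)=(-1)^{n_s+n_f/2}L(p)$, and
\be
\partial^wL^\kappa(0)=0\qquad\text{for odd }\nu .
\label{odd}
\ee
The only Taylor coefficients with $\nu\ge0$ that remain are the scalar mass term, which has $\nu=2$ and is $SO(4)$ invariant, and the terms with $\nu=0$,
\be
\phi^4,\qquad c_{\alpha\beta}\,\partial_\alpha\phi\,\partial_\beta\phi,\qquad\bar\psi\,\Gamma_\alpha\partial_\alpha\psi,\qquad\phi\,\bar\psi\,\Gamma\psi .
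\label{marg}
\ee

If a term in (\ref{marg}) is invariant under $\HH$, it is invariant under $SO(4)$. Indeed, rotations by $\pi$ in the coordinate planes force $c_{\alpha\beta}$ to be diagonal, $\Gamma_\alpha$ to be a combination of $\gamma_\alpha$ and $\gamma_\alpha\gamma_5$, and $\Gamma$ to be a combination of $1$ and $\gamma_5$. Rotations by $\pi/2$ then make the coefficients independent of $\alpha$. Apply this to the average $\bar t$ over $\HH$ of any coefficient $t$ in (\ref{marg}). We have $\Delta_Rt=\Delta_R(t-\bar t)$, and $t-\bar t$ is the average of $\Delta_ht$ over $h\in\HH$. Therefore
\be
|\Delta_Rt|\le C\max_{h\in\HH}|\Delta_ht| .
\label{schur}
\ee

\subsection{Modes above $\Lambda$}

In this step we set $\Lambda=1$, fix $h\in\HH$ and write $\Delta=\Delta_h$. Since the propagators are covariant under $h$, only the form factors contribute to $\Delta$.

Let $V_n$ be a closed fermion loop with $n$ scalar legs and propagators $S_\Lambda$. It vanishes for odd $n$ and is an even function of the momenta for even $n$. The loop $V_2$ enters all diagrams in the same way as a mass vertex, so we combine it with $m_2^2$. Define $\hat m_2^2=m_2^2+V_2(0)$, and $\hat m_r^2=m_r^2$ for $r>2$. We will show that if the mass vertices of a diagram $I$ of $L^\Lambda$ satisfy $|\hat m_r^2|\lesssim1$, then
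\be
\|\partial^wI\|_\Lambda\lesssim1,\qquad\|\partial^w\Delta I\|_\Lambda\lesssim M^{-2}.
\label{UV}
\ee

Introduce
\be
\jb q=(1+q^2)^{1/2},\qquad\rho(q)=\min(\jb q,M),\qquad d(q)=\prod_\alpha(1+q_\alpha^2)^{-1}.
\ee
For $|q|\ge1$ we have $Q\ge C^{-1}/d$ and $|\partial^wQ|\le C/d$. Hence
\be
|\partial^wD_\Lambda|\lesssim d,\qquad|\partial^wS_\Lambda(k)|\lesssim\jb k^{-1-|w|},\qquad|\partial^wF|\lesssim M^{-|w|}.
\ee
Using $\rho\le1+\sum_\alpha\min(|q_\alpha|,M)$ for the integral, we also have
\be
d(q)\le\jb q^{-2},\qquad\int d^4q\;d(q)\,\rho(q)\lesssim1 .
\label{d}
\ee
The form factors confine every momentum $k_i$ of a fermion loop to a slab $|\vec k_i|\le CM$. For exponents $b_i\ge0$ with sum $b\ge2$, the H\"older inequality bounds the integral over the loop momentum by
\be
\int d^4k\,\prod_i\jb{k_i}^{-b_i}\le\int_{|\vec k|\le CM}d^4k\,\jb k^{-b}\lesssim M^{\max(4-b,0)}.
\label{holder}
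\ee

\paragraph*{Blocks.}
Removing the scalar lines from a diagram leaves blocks of three types: two-leg blocks ($V_2$ and masses), four-leg blocks $U$ (a vertex $\lambda$ or a loop $V_4$), and blocks $X$ (a loop $V_n$ with $n\ge6$, or an open fermion line with end momenta at most $2$). Let $\bar\rho$ be the largest value of $\rho$ on the scalar legs of a block. For all scalar momenta and all $w$,
\begin{align}
|\partial^wX|&\lesssim1/\bar\rho, & |\partial^w\Delta X|&\lesssim\bar\rho/M^2, \label{bX}\\
|\partial^wU|&\lesssim1, & |\partial^w\Delta U|&\lesssim\bar\rho^{\,2}/M^2, \label{bU}\\
|\partial^w[V_2(q)-V_2(0)]|&\lesssim\jb q^2, & |\partial^w\Delta V_2(q)|&\lesssim\jb q^2\rho(q)^2/M^2. \label{b2}
\end{align}
Moreover, for $|w|\ge1$ the block $U$ obeys the stronger bounds (\ref{bX}).

We first prove the left column. At the vertex with the largest scalar momentum $q$, one of the two fermion momenta is at least $|q|/2$. On an open line with $|q|>4$ this momentum belongs to an internal propagator, which gives the factor $1/\bar\rho$, and all other factors are bounded. For $|q|\le4$ no such factor is needed. In a loop with $n\ge6$ we extract the same factor and apply (\ref{holder}) with $b\ge5$. For $V_4$ itself we use $b=4$. In a derivative of $V_4$, either some derivative acts on a form factor and gives $1/M\le1/\bar\rho$, or the total exponent is at least $5$ and one power can be extracted as before. For $V_2$ with $|w|\ge2$, a term with $j$ derivatives on form factors has $b=2+|w|-j$, and is $\lesssim M^{-j}M^{\max(2-|w|+j,0)}\le1$. Since $V_2$ is even, the Taylor formula gives the cases $|w|=0,1$.

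The rotated blocks obey the same bounds. Hence the right column follows from the left one when $\bar\rho\ge cM$, for any fixed $c>0$. Take now $\bar\rho<cM$, with $c$ small in terms of the number of vertices of the block. Since $\bar\rho\ge1$, $M$ is then large. On an open line all fermion momenta are below $M/2$, so $F=hF=1$ and the difference vanishes. In a loop the two integrands agree unless one fermion momentum exceeds $M/2$. In that case all of them exceed $M/4>2$ and the infrared cutoff plays no role. Rescaling the loop momentum gives
\be
\Delta V_n(q_i)=M^{4-n}\,\Phi_n(q_i/M),
\label{Phi}
\ee
where $\Phi_n$ is independent of $M$, even, and smooth near the origin. For $n\ge6$ all derivatives of (\ref{Phi}) are $O(M^{-2})$, which proves (\ref{bX}). A scalar function and its rotation agree at zero momentum, so $\Phi_4(0)=0$. Thus $\Delta V_4=O(\bar\rho^{\,2}/M^2)$ and its derivatives are $O(\bar\rho/M^2)$. Finally $\Delta V_2=\Delta\Pi=0$ by (\ref{Pi0}). This is the only place where the special form (\ref{F}) is used.

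\paragraph*{Insertions and chains.}
We define these recursively. A chain $G=D_\Lambda\sigma_1D_\Lambda\cdots\sigma_jD_\Lambda$ is a scalar line with $j\ge0$ insertions. An insertion $\sigma$ is a two-leg block, or a block $U$ with two legs joined by a chain,
\be
T(p)=\int\frac{d^4q}{(2\pi)^4}\,G(q)\,U(q,-q,p,-p).
\ee
We claim that
\begin{align}
|\partial^w\sigma(p)|&\lesssim\jb p^2, & |\partial^w\Delta\sigma(p)|&\lesssim\jb p^2\rho(p)^2/M^2, \label{ins}\\
|\partial^wG(q)|&\lesssim d(q), & |\partial^w\Delta G(q)|&\lesssim d(q)\rho(q)^2/M^2. \label{chain}
\end{align}
Here and below we write the difference of two products as a sum of terms in which $\Delta$ acts on one factor and each other factor is either rotated or unchanged.

The proof is by induction on the number of vertices. The bounds (\ref{ins}) imply (\ref{chain}), because $d\,\jb q^2\le1$ and $\Delta D_\Lambda=0$. For two-leg blocks, (\ref{ins}) follows from (\ref{b2}) and the assumption on $\hat m_r^2$. For $T$, the first bound follows from (\ref{bU}) and (\ref{d}). For the second one, let $|w|\ge1$ and use the stronger bounds on the derivatives of $U$:
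\be
|\partial^w\Delta T(p)|\lesssim\frac1{M^2}\int d^4q\;d(q)\left[\frac{\rho(q)^2}{\bar\rho}+\bar\rho\right]\lesssim\frac{\rho(p)}{M^2},
\ee
since $\rho(q)\le\bar\rho\le\rho(q)\rho(p)$. As $\Delta T(0)=0$, integration from $0$ to $p$ gives the case $w=0$.

\paragraph*{General diagrams.}
Absorb insertions into chains until this is no longer possible. An insertion attached to an external leg has momentum at most $2$, so it satisfies (\ref{bX}) and we count it as a block $X$. We are left with a connected graph whose lines are chains and whose vertices are blocks $U$ and $X$. Call a line a self-contraction if both of its ends are on the same block, and a link otherwise. By construction only blocks $X$ have self-contractions.

Take the external derivatives under the integral. Each factor still obeys the bounds above. Divide the integration domain according to which link has the largest momentum, and let $\rho_*$ be the value of $\rho$ on that link ($\rho_*=1$ if there are no links). In each region choose a spanning tree containing this link, and use as integration variables the momenta $q_j$ of the lines outside the tree. These include all self-contractions. By (\ref{d}), the product of the factors $d$ over the tree is at most $\rho_*^{-2}$. The integrand is therefore $\lesssim\rho_*^{-2}\prod_jd(q_j)$, which proves absolute convergence and the first bound in (\ref{UV}).

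In $\Delta I$ this estimate is multiplied by a further factor, according to where $\Delta$ acts:
\begin{itemize}
\item On a link or a block $U$, the factor is $\lesssim\rho_*^2/M^2$, because every leg of $U$ is a link or an external leg.
\item On a self-contraction of momentum $q_j$, it is $\lesssim\rho(q_j)/M^2$, because the factor $\rho(q_j)^2/M^2$ in (\ref{chain}) is accompanied by the factor $1/\bar\rho\le1/\rho(q_j)$ of its block.
\item On a block $X$, it is $\lesssim[\rho_*+\sum_j\rho(q_j)]/M^2$.
\end{itemize}
In every case the integrand is $\lesssim M^{-2}[1+\sum_j\rho(q_j)]\prod_jd(q_j)$, and (\ref{d}) gives the second bound in (\ref{UV}). The convergence argument holds equally for any infrared cutoff $\kappa>0$ and any values of the masses, with constants that depend on them.

\subsection{Flow from $\Lambda$ to $\mu$}

We restore $\Lambda$, put $\eta=\Lambda^2/M^2$, and use the inductive method of~\cite{Pol,KKS}. Differentiating the diagrams with respect to $\kappa$ gives the flow equation. Omitting signs, combinatorial constants and spinor indices, it reads
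\be
\partial_\kappa L_r^\kappa(p)=\sum_{K=D,S}\left[\int\frac{d^4q}{(2\pi)^4}\,\partial_\kappa K_\kappa(q)\,L_r^\kappa(q,-q,p)
+\sum L^\kappa_{r_1}(p',q)\,\partial_\kappa K_\kappa(q)\,L^\kappa_{r_2}(-q,p'')\right].
\label{flow}
\ee
The inner sum runs over $r_1+r_2=r$ with $r_i\ge1$ and over the divisions of the external legs into $p'$ and $p''$, with $q$ fixed by momentum conservation. The differentiated propagators are supported in $\kappa\le|q|\le2\kappa$, so only momenta covered by $\|\cdot\|_\kappa$ appear. For $\kappa\le\Lambda$, (\ref{Q}) gives
\be
|\partial^w\partial_\kappa D_\kappa|\lesssim\kappa^{-3-|w|},\qquad
|\partial^w\partial_\kappa S_\kappa|\lesssim\kappa^{-2-|w|},\qquad
|\partial^w\Delta_R\,\partial_\kappa D_\kappa|\lesssim\kappa^{-3-|w|}\frac{\kappa^2}{\Lambda^2},
\label{props}
\ee
while $\Delta_RS_\kappa=0$ and $\Delta_hD_\kappa=0$ for $h\in\HH$.

We now prove, for $\mu\le\kappa\le\Lambda$, the bound
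\be
\|\partial^wY^\kappa\|_\kappa\lesssim\kappa^\nu\,\varepsilon(\kappa)
\label{ind}
\ee
in three successive cases:
\be
\text{(i) }Y=L,\ \varepsilon=1;\qquad
\text{(ii) }Y=\Delta_hL,\ \varepsilon=\eta;\qquad
\text{(iii) }Y=\Delta_RL,\ \varepsilon=\eta+\kappa^2/\Lambda^2 .
\ee
A diagram of order $r$ has at most $r+2$ legs. We proceed upwards in $r$ and, at fixed $r$, downwards in the number of legs. Every vertex on the right hand side of (\ref{flow}) has then been treated already. The induction hypothesis, the previous cases and (\ref{props}) give
\be
\|\partial^w\partial_\kappa Y^\kappa\|_\kappa\lesssim\kappa^{\nu-1}\varepsilon(\kappa).
\label{der}
\ee
We will also use the Taylor bound
\be
\|\partial^wY^\kappa\|_\kappa\lesssim|\partial^wY^\kappa(0)|+\kappa\max_{|w'|=|w|+1}\|\partial^{w'}Y^\kappa\|_\kappa .
\label{taylor}
\ee

{\it Case (i).} We add to the induction hypothesis that $|\hat m_{r'}^2|\lesssim\Lambda^2$ for $r'<r$. The constant $\hat m_r^2$ does not enter the derivatives with $\nu\le0$ at order $r$. For these, (\ref{UV}) bounds the value at $\kappa=\Lambda$ by $\Lambda^\nu\le\kappa^\nu$. Integrating (\ref{der}) from $\Lambda$ down to $\kappa$ at fixed momenta gives (\ref{ind}), with one more logarithm if $\nu=0$. For $\nu=1$ we use (\ref{odd}) and (\ref{taylor}). For $\nu=2$ we integrate (\ref{der}) at zero momentum upwards from $\mu$. The condition (\ref{mass}) gives $|L^\kappa_{r;2,0}(0)|\lesssim\kappa^2$, and (\ref{taylor}) gives (\ref{ind}). Finally, $L^\Lambda_{r;2,0}(0)$ is the sum of $\hat m_r^2$ and of diagrams bounded by (\ref{UV}). Hence $|\hat m_r^2|\lesssim\Lambda^2$ and the induction closes.

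{\it Case (ii).} For $\nu\le0$ the initial value is $\lesssim\Lambda^\nu\eta$ by (\ref{UV}), and we integrate downwards as before. For $\nu=1,2$ the value at zero momentum vanishes, by (\ref{odd}) and the invariance of the mass term, and (\ref{taylor}) applies.

{\it Case (iii).} For $\nu\le-2$ the initial value is $\lesssim\Lambda^\nu\le\kappa^\nu\,\kappa^2/\Lambda^2$ by case (i). Also
\be
\int_\kappa^\Lambda d\kappa'\,\kappa'^{\,\nu-1}\left(\eta+\frac{\kappa'^2}{\Lambda^2}\right)\lesssim\kappa^\nu\left(\eta+\frac{\kappa^2}{\Lambda^2}\right),
\ee
so (\ref{ind}) holds. For $\nu=-1,0,1,2$ we apply (\ref{taylor}) in this order. The value at zero momentum vanishes for $\nu=-1,1,2$. For $\nu=0$ it is $\lesssim\eta$, by (\ref{schur}) and case (ii).

At $\kappa=\mu$, cases (i) and (iii) are (\ref{main}). By case (ii) the kinetic coefficients differ from their $SO(4)$ invariant averages over $\HH$ by terms $\lesssim\eta$, which gives (\ref{vel}). This completes the proof.

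\medskip
The argument has two further consequences. First, for $y=0$ the group $\HH$ is an exact symmetry and the scale $M$ is not needed. Then $v_s=1$ exactly at every order. The same symmetry argument applies to any number of scalar fields with quartic interactions, each with its own coefficients $a_n$. They share one limiting velocity although no internal symmetry relates them.

Second, if (\ref{F}) is replaced by an arbitrary admissible form factor, a Lorentz tuning is needed in general, but it is one-loop exact. Replace $B$ by $B-\zeta y^2\vec p^{\,2}$, with $\zeta$ given by (\ref{zeta}), and combine the new term with the block $V_2$. The first bound in (\ref{b2}) is unchanged. The function $\Phi_2$ in (\ref{Phi}) now vanishes to fourth order at the origin, which gives the second bound in (\ref{b2}). Nothing else changes, so (\ref{main}) and (\ref{vel}) hold with no further velocity adjustment at higher orders.

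\section{Outlook}

Of the two fine-tunings found at one loop in~\cite{CL}, the one associated with LI can be avoided at all orders by a suitable physical cutoff. In our model the couplings $y$ and $\lambda$, the coefficients $a_2,a_3,a_4$ and the profile $f$ are all free. The inputs are structural: hypercubic symmetry of the Euclidean kinetic terms, the use of the invariant mass in the form factor, and a hierarchy $\Lambda\ll M$. The second input is not enforced by a symmetry, and without it one number, $\zeta$, must be compensated at one loop.

The residual factor $\Lambda^2/M^2$ has the form found at one loop in~\cite{BGL}. Here it holds at all orders, and the lower cutoff is itself unitary and Lorentz violating. The result is consistent with the Wilsonian argument of~\cite{Collins,PolC}. Transformations in $\HH$ that move the time axis do not act on the real time dynamics, but they constrain the Euclidean correlation functions, and this suffices to exclude the dangerous operators.

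The result has limits. It is a statement about the Euclidean effective action, order by order in perturbation theory, and the logarithms in (\ref{main}) have not been resummed. The scalar mass must still be tuned. Rotational invariance is lost at the cutoff, so the low energy signals include anisotropic operators of dimension six such as $\sum_\alpha\phi\,\partial_\alpha^4\phi/\Lambda^2$.

The main open problem is to include gauge interactions. The free Maxwell action has an analogue of (\ref{Q}), namely $\sum_{\alpha<\beta}{\cal F}_{\alpha\beta}\prod_{\gamma\ne\alpha,\beta}(1-\partial_\gamma^2/\Lambda^2)\,{\cal F}_{\alpha\beta}$ with ${\cal F}$ the field strength. It is gauge invariant, hypercubic and of second order in time derivatives. A form factor such as (\ref{F}) is not gauge invariant, however, and we do not know whether charged fermion loops can be regulated with the same properties.

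\end{document}
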